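# A one-page proof of the Biler–Karch blow-up theorem for the generalized Keller–Segel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biler and Karch proved finite-time blow-up for the Keller–Segel equation with diffusion $(-\Delta)^{\alpha/2}$, $1<\alpha\le2$, and Riesz interaction, for data of large mass or high concentration. We derive both parts of their theorem from one elementary inequality, which follows directly from Duhamel's formula. The proof never computes or estimates a fractional Laplacian. It also needs no Hessian estimate, differential inequality or separate theory of moment propagation. It requires only a finite first moment, and it gives explicit constants and a lifespan bound.

## 1. The theorem

Let $d\ge2$, $1<\alpha\le2$ and $1<\beta\le d$, and put
$$k=d+2-\beta\in[2,d+1).$$
We consider on $\mathbb R^d$ the equation
$$
\partial_tu+(-\Delta)^{\alpha/2}u+\nabla\cdot(uB(u))=0,\qquad
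B(u)(x)=-s\int\frac{x-y}{|x-y|^{k}}\,u(y)\,dy. \tag{1}
$$
Here $s=s_{d,\beta}>0$ is the constant for which $B=\nabla(-\Delta)^{-\beta/2}$. In particular, $s_{2,2}=1/(2\pi)$. (The minus sign is missing from formula (1.3) of [3]. It is forced by the definition of $B$ and agrees with the symmetrized virial identity used there.)

The initial datum $u_0$ is nonnegative. Its mass and mean radius are
$$M=\int u_0\,dx\in(0,\infty),\qquad \rho=\frac1M\int|x|\,u_0\,dx>0.$$

### The linear flow

Let $p_t$ be the probability density with Fourier transform $e^{-t|\xi|^\alpha}$, and let $p_0=\delta_0$. Then $p_t*p_\tau=p_{t+\tau}$, and
$$
\int|z|\,p_t\,dz=m\,t^{1/\alpha},\qquad\qquad \int|z|^2p_t\,dz=2dt\quad\text{if }\alpha=2. \tag{2}
$$
The constant $m=m(d,\alpha)$ is finite because $\alpha>1$. Indeed, integrating the identity $|z_j|=\frac2\pi\int_0^\infty(1-\cos\xi z_j)\,\xi^{-2}d\xi$ against $p_1$ gives $m\le\frac{2d}{\pi}\Gamma(1-\frac1\alpha)$.

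### Solutions

A *solution on $[0,T]$* is a measurable function $u\ge0$, of mass $M$ at every time, that satisfies
$$
\int_0^T\!\!\iint\frac{u(x,\tau)\,u(y,\tau)}{|x-y|^{k-1}}\,dx\,dy\,d\tau<\infty \tag{3}
$$
and, for every $t\in[0,T]$, Duhamel's formula in the sense of distributions:
$$
u(t)=p_t*u_0-\nabla\cdot\int_0^tp_{t-\tau}*\big(uB(u)\big)(\tau)\,d\tau. \tag{4}
$$
Condition (3) ensures that the flux $uB(u)$ is integrable, so (4) makes sense. As in [3], *blow-up in finite time* means that a solution cannot be continued to all $T>0$.

This class contains the solutions treated in [3]. Those are nonnegative, mass-preserving solutions of (4) in $C([0,T];L^p)$ with $p>q:=2d/(d+\beta-1)$. By interpolation they are bounded in $L^q$. The Hardy–Littlewood–Sobolev inequality [14, Theorem 4.3] states that
$$\iint \frac{f(x)f(y)}{|x-y|^{\lambda}}\,dx\,dy\le C\|f\|_{2d/(2d-\lambda)}^2\qquad(f\ge0,\ 0<\lambda<d).$$
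For $\lambda=k-1$ the exponent on the right is $q$, so (3) holds.

### Statement

**Theorem.** *Assume $\rho<\infty$.*

**(i)** *If $\alpha=2$, $\beta=d$ and $M>2d/s$, then every solution blows up in finite time.*

**(ii)** *Let $\alpha+\beta<d+2$, and put $A=\big(16(1+m)\big)^k/(8s)$. If*
$$M>A\,\rho^{\,d+2-\alpha-\beta}, \tag{5}$$
*then every solution blows up in finite time, and its lifespan is at most $A\rho^k/M$.*

This contains the whole of the Biler–Karch theorem [3, Theorem 2.3]. Their part (i) is our (i) under the stronger assumption of a finite second moment. Their part (ii) asserts blow-up if, for some $\gamma\in(1,\alpha)$ and a sufficiently small $c>0$ independent of $u_0$,
$$
\frac1M\int|x|^\gamma u_0\,dx\le c\,M^{\gamma/(d+2-\alpha-\beta)}. \tag{6}
$$
By Jensen's inequality, the left side of (6) is at least $\rho^\gamma$. Hence (6) implies (5) for every $c<A^{-\gamma/(d+2-\alpha-\beta)}$.

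### Previous work

Part (i) with a finite second moment is the classical virial argument; see Biler–Woyczyński [4] and Calvez–Perthame–Sharifi tabar [6]. For $\alpha=2$, second-moment criteria of the form (6) go back to Biler [1] and Nagai [15]. For $\alpha<2$ the second moment is infinite at positive times. Biler and Karch [3] overcame this by using the weight $(1+|x|^2)^{\gamma/2}-1$. Li, Rodrigo and Zhang [13] independently obtained blow-up for $d=\beta=2$.

Later work treats other ranges of parameters or other classes of data.

- Biler, Cieślak, Karch and Zienkiewicz [2] give criteria without moments, for $d=\beta=2$ and $0<\alpha\le2$.
- Biler and Zienkiewicz [5] give Morrey-type criteria for radial solutions with $\beta=2$.
- Lafleche and Salem [11] treat even solutions, including $\alpha<1$ and less singular kernels.
- Hopf and Rodrigo [9, Appendix A] give a virial argument on the torus.
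- Li, Liu and Wang [12] adapt the proof of [3] to time-fractional equations.

To my knowledge, the argument of [3] has remained the simplest one that covers (6) for all parameters without a symmetry assumption.

### What is new

The main contribution is the proof. Fix $T$, and let $u(t)$ diffuse freely for the remaining time $T-t$. Adding the same random displacement to two particles does not change their difference. Consequently a convex moment of the diffused density decreases by the same formula as in the equation without diffusion. For a weight that is quadratic on a ball and linear outside, the rate of decrease can then be read off with no further estimates.

As by-products, the moment hypotheses of [3] are lowered to the first moment, and the constant and lifespan bound in (ii) are explicit.

The ingredients have precedents. Symmetrization against a convex weight is the basis of [3]. Testing against a backward linear flow is Fujita's idea [8], and [5] applies it to radial Keller–Segel solutions with a Dirac mass as terminal value. Our weight is Huber's function [10]. Related truncations of $|x|^2$ appear in chemotaxis [2, 16] and in virial–Morawetz estimates [7]. I have not seen these ingredients combined as below.

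## 2. Proof

For $r>0$ let
$$
\varphi(x)=\begin{cases}|x|^2/r^2,&|x|\le r,\\[2pt] 2|x|/r-1,&|x|\ge r.\end{cases}
$$
This function is convex and $C^1$. It satisfies $|\nabla\varphi|\le2/r$ and $0\le\varphi(x)\le\min\{2|x|/r,\ |x|^2/r^2\}$.

Its moment under the free evolution is
$$W=\frac1M\iint\varphi(x+z)\,u_0(x)\,p_T(z)\,dx\,dz.$$
Since $\varphi(x+z)\le2|x|/r+\varphi(z)$, formula (2) gives
$$
W\le\frac{2(\rho+mT^{1/\alpha})}{r},\qquad\qquad W\le\frac{2\rho}{r}+\frac{2dT}{r^2}\quad\text{if }\alpha=2. \tag{7}
$$

**Proposition.** *If $\rho<\infty$ and a solution exists on $[0,T]$, then for every $r>0$*
$$
4sMT\,(1-2W)\le(2r)^k\,W. \tag{8}
$$

*Proof.* **Step 1: a pointwise inequality.** For $a\ne b$ put
$$Q(a,b)=\frac{(\nabla\varphi(a)-\nabla\varphi(b))\cdot(a-b)}{|a-b|^k}.$$
By convexity, $Q\ge0$. Moreover,
$$
Q(a,b)\ge8(2r)^{-k}\big(1-\varphi(a)-\varphi(b)\big). \tag{9}
$$
Indeed, if $|a|,|b|\le r$, then $Q=2r^{-2}|a-b|^{2-k}\ge8(2r)^{-k}$, because $k\ge2$. Otherwise the right side of (9) is negative.

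**Step 2: a moment identity with no diffusion term.** For $0\le t\le T$ put
$$v(t)=p_{T-t}*u(t),\qquad w(t)=\frac1M\int\varphi\,v(t)\,dx,$$
so that $w(0)=W$. Convolving (4) with $p_{T-t}$ gives
$$
v(t)-v(0)=-\nabla\cdot G,\qquad G=\int_0^tp_{T-\tau}*\big(uB(u)\big)(\tau)\,d\tau\in L^1.
$$
Test this against the compactly supported Lipschitz function $\min\{\varphi,n\}-n$. The constant $n$ drops out, because $v(t)$ and $v(0)$ both have mass $M$. Let $n\to\infty$, using monotone convergence on the left and dominated convergence on the right. This gives
$$
M\big(w(t)-W\big)=\int\nabla\varphi\cdot G\,dx
=-sM^2\int_0^t\!\!\int\nabla\varphi(x+z)\cdot\frac{x-y}{|x-y|^k}\,d\mu_\tau\,d\tau,
$$
where $\mu_\tau$ is the probability measure
$$d\mu_\tau=M^{-2}\,u(x,\tau)\,u(y,\tau)\,p_{T-\tau}(z)\,dx\,dy\,dz.$$
The integral converges absolutely by (3), since $\nabla\varphi$ is bounded. Now symmetrize in $x$ and $y$, and use $x-y=(x+z)-(y+z)$:
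$$
w(t)+\frac{sM}2\int_0^t\!\!\int Q(x+z,y+z)\,d\mu_\tau\,d\tau=W. \tag{10}
$$

**Step 3: conclusion.** Since $Q\ge0$, identity (10) shows that $w\le W$ on $[0,T]$. Both $\varphi(x+z)$ and $\varphi(y+z)$ have $\mu_\tau$-integral $w(\tau)$. Therefore (9) gives
$$
\int Q(x+z,y+z)\,d\mu_\tau\ge8(2r)^{-k}\big(1-2w(\tau)\big)\ge8(2r)^{-k}(1-2W).
$$
Insert this in (10) with $t=T$, and use $w(T)\ge0$. ∎

*Proof of the Theorem.* **(i)** Here $\alpha=k=2$. Suppose that the solution is global. By (8) and (7), for all $r,T>0$,
$$sM(1-2W)\le\frac{r^2W}{T}\le 2d+\frac{2\rho r}{T}.$$
Take $r=T^{2/3}$ and let $T\to\infty$. Then $r/T\to0$, and $W\to0$ by (7). Hence $sM\le2d$, contrary to the hypothesis.

**(ii)** Suppose that a solution exists on $[0,T]$ with $T\le\rho^\alpha$. Take $r=8(1+m)\rho$. Then $W\le\frac14$ by (7), so (8) gives $2sMT\le(2r)^k/4$. That is,
$$MT\le A\rho^k.$$
For $T=\rho^\alpha$ this contradicts (5), because $k-\alpha=d+2-\alpha-\beta$. Thus no solution reaches time $\rho^\alpha$, and every interval of existence $[0,T]$ satisfies $T\le A\rho^k/M$. ∎

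## 3. Comparison and remarks

The table lists the steps in the proof of part (ii) in [3] and what takes their place.

| Step in [3] | Here |
|---|---|
| Finiteness of moments, by weighted semigroup estimates and a further fixed-point argument (Lemma 3.3, Proposition 3.4) | It is a consequence of (10). |
| Boundedness of the fractional Laplacian of the weight, by the Lévy–Khintchine formula and a near/far splitting (Lemma 4.1) | Not needed. |
| A global weighted lower bound on the Hessian of the weight (Lemma 4.3) | Plain convexity suffices. |
| A weighted Hölder inequality with three matched exponents | The affine bound (9) is integrated. |
| A nonlinear differential inequality at a fixed large mass, followed by rescaling | The bound $w\le W$ and one choice of $r$ suffice. |

For part (i) with a finite second moment, the formal virial computation is already one line. The gain there is that the sharp threshold comes from the same inequality (8), with full justification and under a weaker hypothesis.

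**Remark 1 (nothing is lost in the classical case).** Let $\alpha=k=2$ and $\sigma^2=M^{-1}\int|x|^2u_0\,dx<\infty$. Then $r^2W\le\sigma^2+2dT$. Letting $r\to\infty$ in (8) gives $(sM-2d)\,T\le\sigma^2$, which is exactly the classical virial bound on the lifespan.

**Remark 2 (the planar threshold).** For $\alpha=\beta=d=2$, Corollary 2.4 of [3] gives blow-up above some mass $M_\gamma$ when a moment of order $\gamma\in(1,2)$ is finite. The authors conjecture that one can take $M_\gamma=8\pi$. Part (i) gives this value. This planar statement is already known, even without moments [2, Theorem 2.1(i)].

**Remark 3 (other diffusions).** The proof of the Proposition uses neither the scaling nor the symmetry of $p_t$. It holds unchanged when $(p_t)$ in (4) is the family of laws of any Lévy process with finite first moment.
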